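# The windmill is the worst channel: the exact single-letter loss in linear information coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Zheng showed that single-letter binary signalling is locally optimal for sending a common message to two receivers. They also gave a three-receiver "windmill" channel on which it achieves only half of the optimum. We prove that with $K$ receivers it always achieves at least the fraction $1-\cos(\pi/K)$, and that this is sharp for every $K\ge2$. Equivalently, the worst-case gap of the semidefinite relaxation of real norm minimization under $K$ concave homogeneous quadratic constraints is exactly $1/(1-\cos(\pi/K))$.

## 1. Introduction

### The problem

Consider a discrete memoryless broadcast channel with channel matrices $W_1,\dots,W_K$ and a strictly positive input law $P_X$. Following Huang and Zheng [1], put
$$B_i=\operatorname{diag}(P_{Y_i})^{-1/2}\,W_i\,\operatorname{diag}(P_X)^{1/2},\qquad v_0=\sqrt{P_X},\qquad V=v_0^\perp .$$
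Then $B_i^TB_i=v_0v_0^T\oplus A_i$, where $0\preceq A_i\preceq I$ acts on $V$.

A *density matrix* is a positive semidefinite (PSD) matrix of trace one. The optimal local efficiency for a common message $U$ is
$$\lambda=\max_\rho\min_i\operatorname{tr}(A_i\rho),$$
where $\rho=\sum_uP_U(u)\psi_u\psi_u^T$ ranges over the density matrices on $V$. A binary message sent over $n$ letters achieves
$$\lambda_B^{(n)}=\max\Big\{\min_i|B_i^{\otimes n}\psi|^2:\ |\psi|=1,\ \psi\perp v_0^{\otimes n}\Big\}.$$

### Previous results

Theorem 1 of [1] shows that additional letters cannot beat $\lambda$, that $\lambda_B^{(K)}=\lambda$, and that $\lambda_B^{(1)}=\lambda$ when $K=2$. It gives no bound on the loss from using one letter when $K\ge3$.

The worst value of $\lambda/\lambda_B^{(1)}$ is the worst ratio between
$$\min\{|x|^2:x^TA_ix\ge1\ \forall i\}\quad\text{and}\quad\min\{\operatorname{tr}X:X\succeq0,\ \operatorname{tr}(A_iX)\ge1\ \forall i\}.\tag{1}$$
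To our knowledge, the best available bounds are the following.

- Luo, Sidiropoulos, Tseng and Zhang [2] bounded this ratio by $27K^2/\pi$, and showed with a planar example that it can be at least $2K^2/\pi^2$. Over $\mathbb C$ they stated the upper bound $8K$. See [3, 4] for extensions and for a discussion of the complex constant.
- Plank theorems give better upper bounds when applied to top eigenvectors of the $A_i$. The zone theorem of Jiang and Polyanskii [5] (see also [6]) gives $1/\sin^2(\pi/2K)$. Ball's complex plank theorem [7] gives $K$ over $\mathbb C$.
- General rank reduction is due to Barvinok [8] and Pataki [9] in the exact setting, and to So, Ye and Zhang [10] and Jain [11] in the approximate setting. These results do not determine the constant at rank one.

### New results

**Theorem 1.** Let $K\ge2$, let $A_1,\dots,A_K$ be real PSD $d\times d$ matrices, and let $\rho$ be a real density matrix. There is a unit vector $x\in\mathbb R^d$ with
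$$x^TA_ix\ \ge\ \Big(1-\cos\frac\pi K\Big)\operatorname{tr}(A_i\rho)\qquad(1\le i\le K).$$
The constant is best possible for every $K$.

The worst ratio in (1) is therefore exactly $1/(1-\cos(\pi/K))$. This is half the bound given by the zone theorem, and asymptotically about $42$ times smaller than the upper bound in [2].

**Theorem 2.** Let $K\ge2$. For Hermitian PSD matrices $A_1,\dots,A_K$ and a complex density matrix $\rho$, there is a unit $z\in\mathbb C^d$ with $z^*A_iz\ge\frac{2K-1}{K^2}\operatorname{tr}(A_i\rho)$ for all $i$.

**Theorem 3.** For broadcast channels with $K\ge2$ receivers:

1. $\lambda_B^{(1)}\ge(1-\cos\frac\pi K)\lambda$. For every $K$, equality holds with $\lambda>0$ for a channel with ternary input and binary outputs.
2. $\lambda_B^{(2)}\ge\frac{2K-1}{K^2}\lambda$.
3. The equality $\lambda_B^{(n)}=\lambda$ holds for all $K$-receiver channels if and only if $K<\binom{n+2}2$.

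Theorem 1 is the main result. It is an existence theorem, and we do not claim an efficient algorithm. We also do not claim that the constant in Theorem 2 is sharp.

Part 3 of Theorem 3 is a short consequence of [8, 9] and an explicit example. We include it because it corrects [1, Theorem 1(c)], which asserts that $K$ letters can be necessary. The true number is $\lfloor(\sqrt{8K+1}-1)/2\rfloor$.

### Method

If Theorem 1 failed, $K$ "bad" cones would cover the sphere. We measure each cone in two ways: by the width of a zone containing it, and by its mass under a length-biased Gaussian law. A covering forces both totals to be large. We show that a suitable linear combination of the two sizes is largest for a planar windmill blade, which gives a contradiction.

For $d=2$ the density matrices form a disc, and Theorem 1 is essentially the classical bound $\cos(\pi/K)$ on the ratio of inradius to circumradius of a convex $K$-gon. The difficulty lies in higher dimensions, with matrices of arbitrary rank.

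## 2. Tools

We use four published results.

**(F1) Rank bound** [8, 9]. Given real PSD matrices $A_1,\dots,A_K$ and a density matrix $\rho$, there is a density matrix $\sigma$ of rank $k$ with $k(k+1)/2\le K$ and $\operatorname{tr}(A_i\sigma)\ge\operatorname{tr}(A_i\rho)$ for all $i$. To get this form, normalize an extreme point of minimal trace of $\{X\succeq0:\operatorname{tr}(A_iX)=\operatorname{tr}(A_i\rho)\ \forall i\}$. The case in which all these traces vanish is trivial.

**(F2) Zone theorem** [5]. Let $f_i\in\mathbb R^d$ be unit vectors, $d\ge2$, and let $\omega_i\in[0,\pi/2]$. If the zones $\{|\langle f_i,x\rangle|\le\sin\omega_i\}$ cover the unit sphere, then $\sum\omega_i\ge\pi/2$.

**(F3) Complex plank theorem** [7]. If $f_i\in\mathbb C^d$ are unit vectors and $\sum\tau_i^2\le1$, then some unit $z$ satisfies $|\langle f_i,z\rangle|\ge\tau_i$ for all $i$.

**(F4) Gamma sums** [12, Theorem 2]. If $X_j$ are i.i.d. gamma variables of mean one, and $\theta_j\ge0$ sum to one, then
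$$\mathbb P\Big(\sum\theta_jX_j<z\Big)\le\mathbb P(X_1<z)\qquad(0\le z\le1).$$

Below, $g,g_j$ are independent standard normal variables. A *unit form* is a variable $Y=\sum\theta_jg_j^2$ with $\theta_j\ge0$ and $\sum\theta_j=1$. Jensen's inequality gives $\mathbb Ef(Y)\le\mathbb Ef(g^2)$ for convex $f$. In particular,
$$\mathbb EY^{3/2}<1.6,\qquad\mathbb EY^2\le3,\qquad\mathbb Ee^{-\ell Y/2}\le(1+\ell)^{-1/2}\quad(\ell>-1).\tag{2}$$

## 3. Setup, sharpness, and the cases $K\le5$

Put
$$w=\frac\pi{2K},\qquad c=\cos2w,\qquad\gamma=1-c=2\sin^2w.$$

**Sharpness.** As in [1, 2], take $f_i=(\cos\frac{i\pi}K,\sin\frac{i\pi}K)$, $A_i=f_if_i^T$ and $\rho=I/2$. Then $\operatorname{tr}(A_i\rho)=1/2$, while
$$\max_{|x|=1}\min_i\langle f_i,x\rangle^2=\sin^2w=\gamma/2.$$

**Reductions.** Replace each $A_i$ with $\operatorname{tr}(A_i\rho)=0$ by $I$. Apply (F1), restrict to the range of the new density matrix, and rescale the $A_i$. Dimension one is trivial. We may therefore assume
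$$\rho\succ0,\qquad\operatorname{tr}(A_i\rho)=1,\qquad d\ge2,\qquad d(d+1)/2\le K.$$
In particular $K\ge3$, and $d=2$ if $K\le5$.

Suppose that Theorem 1 fails. Then the open cones
$$\mathcal C_i=\{x:x^TA_ix<\gamma|x|^2\}$$
cover the sphere. For each constraint, dropping the index, define
$$u=1/\|A\|\in(0,1],\qquad\omega=\arcsin\sqrt{\gamma u},\qquad\beta=\tan^2\omega=\frac{\gamma u}{1-\gamma u}.$$
If $f$ is a unit top eigenvector of $A$, every unit $x\in\mathcal C$ satisfies $|\langle f,x\rangle|<\sin\omega$. By compactness, slightly narrower zones still cover the sphere. Hence (F2) gives
$$\sum_i\omega_i>\pi/2=Kw.\tag{3}$$

**Parameters of one constraint.** Let $M=\rho^{1/2}(A-\gamma I)\rho^{1/2}$. Then
$$\operatorname{tr}M=c,\qquad-\gamma\rho\preceq M\preceq\gamma\rho/\beta.\tag{4}$$
Work in an orthonormal basis in which $M=\operatorname{diag}(m_j)$. By (4),
$$\gamma\rho_{jj}=\beta m_j^++m_j^-+\gamma\delta_j\quad\text{with }\delta_j\ge0.\tag{5}$$
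Define
$$r=\frac1\gamma\sum m_j^-,\quad p=\sum m_j^+=c+\gamma r,\quad t=\sqrt{\frac{\gamma r}p},\quad u'=\frac{\beta p}\gamma,\quad\Delta=1-u-r.$$
Since $p=1-\gamma u-\gamma\Delta$, we have $u'=u-\beta\Delta$. Summing (5) gives
$$\delta:=\sum\delta_j=1-u'-r=(1+\beta)\Delta.$$
Thus $\Delta\ge0$, that is, $r\le1-u$. It follows that
$$c\le p\le1,\qquad u'\ge cu,\qquad t^2\le\frac{\gamma(1-u)}{1-\gamma u}=\gamma-c\beta.\tag{6}$$

Let $y$ be a standard Gaussian vector and let $x=\rho^{1/2}y$. If $r=0$, then $\mathcal C$ is empty. Otherwise
$$Y=\frac1p\sum m_j^+y_j^2,\qquad Z=\frac1{\gamma r}\sum m_j^-y_j^2$$
are independent unit forms, and
$$x\in\mathcal C\iff Y<t^2Z.\tag{7}$$

**The cases $3\le K\le5$.** Here $d=2$, so $\mathbb P(x\in\mathcal C)=\frac2\pi\arctan t$. The covering gives $\sum_i\arctan t_i\ge Kw$.

The function $s\mapsto\arctan\sqrt s$ is increasing and concave, and $\gamma/(1+c)=\tan^2w$. So (6) implies
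$$\arctan t+c\,\omega\le(1+c)w.$$
Summing over $i$ contradicts (3), because $c>0$.

From now until Section 6, assume $K\ge6$. Then
$$\gamma\le0.134,\qquad c\ge0.866,\qquad\beta\le0.155,\qquad t^2+0.866\,\beta\le0.134.\tag{8}$$

## 4. Two Gaussian lemmas

**Lemma 4.** Let $Y$ be a unit form and let $z>0$.

- (a) $\mathbb P(Y<z)\le\sqrt z$.
- (b) If all weights of $Y$ are at most $2/3$, then $\mathbb P(Y<z)\le\frac32\sqrt{2/\pi}\,z$.

*Proof.* Both claims are trivial for $z\ge1$. For $z\le1$, (F4) gives $\mathbb P(Y<z)\le\sqrt{2z/\pi}$. This proves (a), and it proves (b) for $z\ge1/2$.

For the rest of (b), split the weights into two groups, each of total weight in $[1/3,2/3]$. Then $Y=Y_1+Y_2$ with independent summands of means $\alpha_1\ge1/2\ge\alpha_2$, and $\alpha_1\alpha_2\ge2/9$.

If $z\le\alpha_2$, apply (F4) conditionally to each summand in turn:
$$\mathbb P(Y<z)\le\mathbb P(\alpha_1g_1^2+\alpha_2g_2^2<z)\le\frac z{2\sqrt{\alpha_1\alpha_2}}.$$
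If $\alpha_2\le z\le1/2$, apply (F4) to $Y_1$ only. Using $\sqrt{(1-s)_+}\le e^{-s/2}$ and (2),
$$\mathbb P(Y<z)\le\sqrt{\frac{2z}{\pi\alpha_1}}\;\mathbb Ee^{-Y_2/2z}\le z\sqrt{\frac2{\pi\alpha_1(z+\alpha_2)}}\le\frac z{\sqrt{\pi\alpha_1\alpha_2}}.$$
Both bounds are at most $\frac32\sqrt{2/\pi}\,z$. ∎

The next lemma is an equality when both forms have a single term. This is what allows an exact constant at finite $K$.

**Lemma 5.** Let $Y,Z$ be independent unit forms. Let $Z$ have weights $\mu_j$, and put $\varsigma=1-\sum\mu_j^2$. Suppose $t>0$, $\beta\ge0$ and $t^2+0.866\beta\le0.134$. Then, with $X=t^2Z$,
$$\mathbb E\big[\sqrt{X+\beta Y}\,\mathbf 1_{Y<X}\big]\le\sqrt{\frac2\pi}\;t^2\int_0^1\sqrt{1+\beta s^2}\,\frac{1+\varsigma t^2s^2}{(1+t^2s^2)^{3/2}}\,ds.\tag{9}$$

*Proof.* Let $\theta$ be the largest weight of $Y$.

*Case $\theta\le2/3$.* By Lemma 4(b) and (2), the left side is at most $2.4\sqrt{2/\pi}\,\sqrt{1+\beta}\;t^3$. The right side is at least $\sqrt{2/\pi}\,t^2(1+t^2)^{-1/2}$. Since $t^2(1+\beta)\le0.134$, the claim follows from $2.4^2\cdot0.134\cdot1.134<1$.

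*Case $\theta>2/3$.* Write $Y=\theta g^2+W$, where $W$ is independent of $g$ and has mean $1-\theta$. For $z>0$ define
$$I_z(\tau)=\int_0^\tau\sqrt{1+\beta s^2}\,e^{-zs^2/2}ds,\qquad h(z)=\sqrt{2/\pi}\;zI_z(1).$$
For $0<\tau\le1$ we have $\tau I_z'(\tau)/I_z(\tau)\ge e^{-z/2}$. Therefore, for $0\le\zeta<1$,
$$I_z(\sqrt{1-\zeta})\le I_z(1)\exp\big(-\tfrac\zeta2e^{-z/2}\big)\le I_z(1)\exp\big(-\tfrac\zeta2(1-\tfrac z2)\big).$$

Condition on $X=z$ and $W=\zeta z$. The conditional expectation on the left of (9) vanishes if $\zeta\ge1$. Otherwise it equals
$$\sqrt{\frac2{\pi\theta}}\;z\int_0^{\sqrt{1-\zeta}}\sqrt{1+\beta\zeta+\beta s^2}\,e^{-zs^2/2\theta}ds\ \le\ \sqrt{\frac2{\pi\theta}}\;z\,e^{\beta\zeta/2}I_z(\sqrt{1-\zeta}).$$
In both cases it is at most $h(z)\theta^{-1/2}e^{-\ell(z)W/2}$, where $\ell(z)=\frac{1-\beta}z-\frac12$. Averaging over $W$ with (2), the left side of (9) is at most $\mathbb E[h(X)\phi(X)]$, where
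$$\phi(z)=\big[\theta+\theta(1-\theta)\ell(z)\big]^{-1/2}.$$

The function $\phi$ has the form $\sqrt{z/(c_1z+c_2)}$ with $c_1>0$ and $c_2\ge0$, so it is concave and nondecreasing. Since $h(z)/z$ decreases, Chebyshev's association inequality for the size-biased law of $X$ gives
$$\frac{\mathbb E[Xh(X)]}{\mathbb Eh(X)}\le\frac{\mathbb EX^2}{\mathbb EX}\le3t^2.$$
By Jensen's inequality, $\mathbb E[h(X)\phi(X)]\le\phi(3t^2)\,\mathbb Eh(X)$. The hypothesis gives $6t^2+\beta<1$, so $\ell(3t^2)\ge3/2\ge1/\theta$. Hence $\phi(3t^2)\le1$.

Finally, for $\tau\ge0$,
$$\mathbb E[Ze^{-\tau Z/2}]=\prod_j(1+\tau\mu_j)^{-1/2}\sum_j\frac{\mu_j}{1+\tau\mu_j}\le\frac{1+\varsigma\tau}{(1+\tau)^{3/2}}.$$
Here we used $\prod(1+\tau\mu_j)\ge1+\tau$ and $\frac{1+\tau}{1+\tau\mu_j}\le1+\tau(1-\mu_j)$. Taking $\tau=t^2s^2$ bounds $\mathbb Eh(X)$ by the right side of (9). ∎

## 5. Proof of Theorem 1 for $K\ge6$

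For $x=\rho^{1/2}y$ as above, define the probability measure
$$\mathsf Q(S)=\frac{\mathbb E[\,|x|\,\mathbf 1_{x\in S}]}{\mathbb E|x|}.$$
It is the same for all constraints.

**Proposition 6.** There is a number $\kappa>0$, depending only on $K$, such that every constraint satisfies
$$K\,\mathsf Q(\mathcal C)+\kappa\,\frac\omega w\le1+\kappa.$$

The covering gives $\sum_i\mathsf Q(\mathcal C_i)\ge1$. Summing Proposition 6 over $i$ then contradicts (3), which proves Theorem 1.

To prove the proposition, put
$$\eta=2u-1,\qquad J=\frac{\sqrt\pi}w\,\mathbb E[\,|x|\,\mathbf 1_{x\in\mathcal C}],\qquad N=\frac2{\sqrt\pi}\,\mathbb E|x|.$$
Then $|\eta|\le1$ and $K\mathsf Q(\mathcal C)=J/N$. We will find a quantity $L\le1+\kappa-\kappa\omega/w$ and show that $J\le LN$.

### Step 1: the choice of $\kappa$

Define
$$F(\eta)=\frac1w\int_0^w\frac{d\psi}{\sqrt{1-\eta\tan^2\psi}},\qquad G(\eta)=\frac1w\int_0^w\frac{(1-2\eta\sin^2\psi)^{-3/2}}{\sqrt{1-\eta\tan^2\psi}}\,d\psi.$$
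Substituting $\sigma=\sqrt2\sin\psi$ in $\omega=\sqrt u\int_0^{\sqrt\gamma}(1-u\sigma^2)^{-1/2}d\sigma$ gives
$$\omega/w=\sqrt{1+\eta}\;F(\eta).$$

The Taylor coefficients of $F$ and $G$ at $0$ are averages over $[0,w]$ of nonnegative nondecreasing functions. So they are nonnegative, and largest when $w=\pi/12$. The values we need are:

| Quantity | Closed form | Value at $w=\pi/12$ |
|---|---|---|
| $a:=F'(0)$ | $\frac12\left(\frac{\tan w}w-1\right)$ | $0.0117\ldots$ |
| $b:=G'(0)$ | $a+\frac32\left(1-\frac{\sin2w}{2w}\right)$ | $0.0793\ldots$ |
| $F(1)$ | $\arcsin(\sqrt\gamma)/(\sqrt2\,w)$ | $1.0121\ldots$ |
| $G(1)$ | $(\sqrt\gamma/c+\operatorname{artanh}\sqrt\gamma)/(2\sqrt2\,w)$ | $1.0891\ldots$ |

Consequently, for all $K\ge6$ and $|\eta|\le1$, we have $0\le a\le0.012$, $0\le b\le0.08$, and
$$F(\eta)\le1+a\eta+0.0005\eta^2,\qquad G(\eta)\le1+b\eta+0.01\eta^2.\tag{10}$$
Set
$$\kappa=\frac{1-b}{\frac12+a}\ge1.79.$$
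Using $\sqrt{1+\eta}\le1+\frac\eta2-\frac{\eta^2}8+\frac{\eta^3}{16}$ and $\eta\sqrt{1+\eta}\le\eta+\eta^2$, we get
$$\frac\omega w\le1+\Big(\frac12+a\Big)\eta-\eta^2\Big(\frac{1-\eta}{16}+0.0495\Big).$$
Therefore
$$1+\kappa-\kappa\frac\omega w\ \ge\ (1-\eta)(1+b\eta)+\eta^2\big(0.111(1-\eta)+0.088\big)\ \ge\ L,$$
where
$$L:=(1-\eta)(1+b\eta+0.132\eta^2)+0.045\eta^2\ \ge0.$$
Expanding, and using (10) and $u=(1+\eta)/2$, gives
$$L\,(1-0.1\eta^2)\ge(1-\eta)G(\eta)+0.04\eta^2,\tag{11}$$
$$uL\le0.5+0.04|\eta|-0.38\eta^2\le0.51.\tag{12}$$

It remains to prove $J\le LN$. This is trivial if $r=0$, so assume $r>0$. Let $\varsigma$ be as in Lemma 5 for the form $Z$ in (7), and put
$$\xi=2r^2\varsigma,\qquad\text{so that}\quad0\le\xi\le(1-\eta)^2/2.$$

### Step 2: an upper bound for $J$

We claim that
$$J\le(1-\eta)G(\eta)+0.06\,\xi-0.24\,\Delta.\tag{13}$$

The event (7) does not depend on the signs of the $y_j$. By (5), averaging $|x|^2=y^T\rho y$ over these signs gives $u'Y+rZ+D$, where $D=\sum\delta_jy_j^2$. Concavity of the square root yields
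$$\mathbb E[\,|x|\mathbf 1_{x\in\mathcal C}]\le\mathbb E\Big[\Big(\sqrt{u'Y+rZ}+\frac D{2\sqrt{rZ}}\Big)\mathbf 1_{Y<t^2Z}\Big].$$
Lemma 5 applies to the first term, because $u'Y+rZ=\frac p\gamma(\beta Y+t^2Z)$.

For the second term, every $j$ satisfies
$$\mathbb E\big[y_j^2Z^{-1/2}\mathbf 1_{Y<t^2Z}\big]\le t.$$
To see this, condition on the coordinates $y_k$ with $m_k\le0$ and apply Lemma 4(a). When $m_j>0$, use also that the indicator is nonincreasing in $y_j^2$, so that their conditional covariance is nonpositive.

Since $\sqrt\gamma=\sqrt2\sin w$, these estimates give
$$J\le\frac{\sin w}w\Big[\Phi(r)+\frac{\gamma\sqrt{1+\beta}}{3p^{3/2}}\,\xi+\sqrt{\frac\pi{2p}}\;\delta\Big]\le\frac{\sin w}w\big[\Phi(r)+0.06\,\xi+1.347\,\delta\big].\tag{14}$$
The second inequality uses (6) and (8), and
$$\Phi(z)=\frac{2z}{\sqrt{c+\gamma z}}\int_0^1\frac{\sqrt{1+\beta s^2}}{(1+\tau s^2)^{3/2}}\,ds,\qquad\tau=\tau(z)=\frac{\gamma z}{c+\gamma z}.$$

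For $0\le z\le1-u$ we have $\tau\le\gamma-c\beta$ and $z\tau'=\tau(1-\tau)$. Hence
$$\begin{aligned}\Phi'(z)&=\frac2{\sqrt{c+\gamma z}}\int_0^1\frac{\sqrt{1+\beta s^2}}{(1+\tau s^2)^{3/2}}\Big(1-\frac\tau2-\frac{3\tau(1-\tau)s^2}{2(1+\tau s^2)}\Big)ds\\&\ge2\int_0^1\Big(1-\frac\tau2-3\tau s^2\Big)ds\ =\ 2-3\tau\ \ge\ 1.598+2.598\,\beta.\end{aligned}$$
Since $\delta=(1+\beta)\Delta$, it follows that
$$\Phi(r)+1.347\,\delta\le\Phi(1-u)-0.25\,\Delta.$$

To evaluate $\Phi(1-u)$, substitute $s=\sigma\sqrt{\frac{1-\gamma u}{\gamma(1-u\sigma^2)}}$ and then $\sigma=\sqrt2\sin\psi$:
$$\Phi(1-u)=\frac{1-\eta}{\sqrt\gamma}\int_0^{\sqrt\gamma}\frac{(1-\eta\sigma^2)^{-3/2}}{\sqrt{1-u\sigma^2}}\,d\sigma=\frac w{\sin w}(1-\eta)G(\eta).$$
As $0.98\le\frac{\sin w}w\le1$, (14) now gives (13).

### Step 3: a lower bound for $N$

Put $\alpha=\min(2u',1)$. We claim that
$$N\ge1-0.1\eta^2-0.46\,u\Delta+\Gamma,\qquad\Gamma:=\frac\xi{16-8\alpha+5\xi}.\tag{15}$$

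From $\sqrt R=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-sR})s^{-3/2}ds$ we obtain
$$N=\frac1\pi\int_0^\infty\big(1-\det(I+2s\rho)^{-1/2}\big)s^{-3/2}ds.\tag{16}$$

Every principal submatrix $\rho_S$ satisfies
$$\det(\gamma\rho_S)\ge\prod_{j\in S}(\beta m_j^++m_j^-).$$
Indeed, by (4) the eigenvalues of $(\gamma\rho_S)^{-1/2}M_S(\gamma\rho_S)^{-1/2}$ lie in $[-1,1/\beta]$. By Sylvester's law of inertia, the number $k$ of positive ones equals the number of $j\in S$ with $m_j>0$. Thus $\prod_{j\in S}|m_j|\le\beta^{-k}\det(\gamma\rho_S)$, as required.

Expand the determinant in (16) in principal minors. Use $\operatorname{tr}\rho=1$ for the linear term. Among the higher terms, keep only the index sets with sign patterns $(+,-)$, $(-,-)$ and $(+,-,-)$. This gives $\det(I+2s\rho)\ge P(s)+H(s)$, where
$$P(s)=1+2s+qs^2,\qquad q=4u'r\in[0,1],\qquad H(s)=\xi s^2(1+\alpha s).$$

With $P$ in place of the determinant, the right side of (16) is concave in $q$. It equals $2\sqrt2/\pi>0.9$ at $q=0$ and equals $1$ at $q=1$. So it is at least $0.9+0.1q$. Since $\beta(1-u)\le\gamma u$,
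$$q=4(u-\beta\Delta)(1-u-\Delta)\ge1-\eta^2-4(1+\gamma)u\Delta.$$
This accounts for the first three terms in (15).

For the contribution of $H$, use $P(s)\le(1+s)^2$:
$$P^{-1/2}-(P+H)^{-1/2}\ge\frac1{1+s}-\frac1{\sqrt{(1+s)^2+H}}\ge\frac H{2(1+s)\big((1+s)^2+H\big)}.$$
Let $\nu$ be the probability measure $\frac8\pi\sqrt s\,(1+s)^{-3}ds$ on $(0,\infty)$. The contribution of $H$ is then at least
$$\frac\xi{16}\int\Big(\frac1{1+\alpha s}+\frac{\xi s^2}{(1+s)^2}\Big)^{-1}d\nu(s).$$
Under $\nu$, the variable $s/(1+s)$ has the $\mathrm{Beta}(\frac32,\frac32)$ law, with mean $\frac12$ and second moment $\frac5{16}$. Convexity in $\alpha\in[0,1]$ gives $\int(1+\alpha s)^{-1}d\nu\le1-\alpha/2$. By Jensen's inequality, the last display is at least $\Gamma$. This proves (15).

### Step 4: comparison

By (11), (12) and (15),
$$LN\ge(1-\eta)G(\eta)-0.24\,\Delta+0.04\eta^2+L\Gamma.$$
In view of (13), it suffices to prove
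$$L\Gamma+0.04\eta^2\ge0.06\,\xi.$$
Write $z=1-\eta$. Recall that $\xi\le z^2/2$. By (6), $\alpha\ge\min\{0.866(1+\eta),1\}$.

- **If $\eta\le0$,** then $1\le z\le2$ and $L\ge0.92z$. The denominator of $\Gamma$ is at most $2.2+6.9z+2.5z^2\le13z$. So $L\Gamma\ge0.07\xi$.
- **If $0\le\eta\le0.3$,** then $L\ge z$ and the denominator is at most $11.6$. So $L\Gamma\ge0.086z\xi\ge0.06\xi$.
- **If $\eta\ge0.3$,** we still have $L\Gamma\ge0.086z\xi$. Hence
$$0.06\xi-L\Gamma\le\frac{z^2}2(0.06-0.086z)_+\le\frac2{27}\cdot\frac{0.06^3}{0.086^2}<0.0022<0.04\eta^2.$$

This proves Proposition 6 and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Now put $\gamma=(2K-1)/K^2$ and $c=1-\gamma=(K-1)^2/K^2$. Restrict to the range of $\rho$ and normalize $\operatorname{tr}(A_i\rho)=1$ as before. Suppose that no suitable $z$ exists, so that the cones $\mathcal C_i$ cover the complex sphere.

Apply (F3) to top eigenvectors of the $A_i$. This gives $\sum_i\gamma u_i>1$. Since $s/(1-s)$ is convex and increasing, the average $\bar\beta$ of the $\beta_i$ exceeds $1/(K-1)$.

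The derivation of (4)–(7) applies unchanged, with $y$ a standard complex Gaussian vector and $|y_j|^2$ in place of $y_j^2$. Now $Y$ and $Z$ are convex combinations of independent exponential variables of mean one. By (F4), $\mathbb P(Y<s)\le s$ for all $s>0$. So each cone has probability at most $t_i^2\le\gamma-c\beta_i$. The covering therefore gives
$$\frac1K\le\gamma-c\bar\beta<\gamma-\frac c{K-1}=\frac1K,$$
a contradiction. ∎

## 7. Proof of Theorem 3

Let $\Lambda_n$ be the maximum of $\min_i\operatorname{tr}(A_i\sigma)$ over density matrices $\sigma$ on $V$ of rank at most $n$. Clearly $\lambda_B^{(1)}=\Lambda_1$. We first show that
$$\Lambda_n\le\lambda_B^{(n)}\le\lambda,\qquad\lambda_B^{(n)}\le\max\Big\{\Lambda_n,\ \max_i\|A_i\|^2\Big\}.\tag{17}$$

As in [1], the orthogonal complement of $v_0^{\otimes n}$ is the direct sum of the spaces $V^{\otimes S}$ over nonempty $S\subseteq\{1,\dots,n\}$. On each of them $(B_i^TB_i)^{\otimes n}$ acts as $A_i^{\otimes S}$.

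Writing $\sigma=\sum_{j\le n}\psi_j\psi_j^T$ and placing $\psi_j$ in the summand $S=\{j\}$ gives $\Lambda_n\le\lambda_B^{(n)}$. The inequality $A_i^{\otimes S}\preceq A_i\otimes I$, together with partial traces, gives $\lambda_B^{(n)}\le\lambda$. For the last bound, suppose that a unit vector $\psi$ has squared norm $s$ on the singleton summands. Then
$$|B_i^{\otimes n}\psi|^2\le s\operatorname{tr}(A_i\sigma)+(1-s)\|A_i\|^2$$
for a density matrix $\sigma$ of rank at most $n$ that does not depend on $i$. This proves (17).

Next we realize rank-one instances as channels. Let $P_X$ be uniform on $m$ symbols and let $f_i\in V$. For small $\varepsilon>0$, the binary-output channels
$$W_i(\pm\mid x)=\tfrac12\big(1\pm\varepsilon\sqrt m\,f_i(x)\big)$$
have $A_i=\varepsilon^2f_if_i^T$.

**Part 1.** The inequality is Theorem 1. For equality, take $m=3$ and the windmill vectors of Section 3. Since $\sum f_if_i^T=\frac K2I$, we get $\lambda=\varepsilon^2/2$, while $\lambda_B^{(1)}=\varepsilon^2\sin^2(\pi/2K)$.

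**Part 2.** Take $z$ from Theorem 2. Then $\sigma=\operatorname{Re}(zz^*)$ is a real density matrix of rank at most two, and $\operatorname{tr}(A_i\sigma)=z^*A_iz$. Now apply (17).

**Part 3.** If $K<\binom{n+2}2$, then (F1) gives $\Lambda_n=\lambda$, and (17) applies.

Otherwise take $m=n+2$ and use the $\binom m2$ vectors $e_j-e_k$ with $j<k$, repeating receivers if necessary. Since $\sum_{j<k}(e_j-e_k)(e_j-e_k)^T=mI_V$, the average of the $\binom m2$ values $\operatorname{tr}(A_i\sigma)$ is $2\varepsilon^2/(n+1)$ for every density matrix $\sigma$. The choice $\sigma=I_V/(n+1)$ makes them all equal. So $\lambda=2\varepsilon^2/(n+1)$, and every optimizer makes them all equal.

By polarization, a quadratic form on $V$ is determined by its values on the vectors $e_j-e_k$. The optimizer is therefore unique and has rank $n+1$, so $\Lambda_n<\lambda$. For small $\varepsilon$ we also have $\|A_i\|^2=4\varepsilon^4<\lambda$. By (17), $\lambda_B^{(n)}<\lambda$. ∎
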